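\documentclass[leqno]{article}

\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RF}{\mathfrak{R}F_0}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{counterexample}[theo]{Counter-example}

\numberwithin{equation}{section}

\begin{document}

\title{\textbf{Non-convex coercive Hamilton-Jacobi equations:\\
a short proof of the relaxation theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a coercive, possibly non-convex, Hamilton-Jacobi equation in a $C^1$ domain, with a dynamic boundary condition. By a theorem of Forcadel, Imbert and Monneau, which extends results of Imbert--Monneau and of Guerand, its weak viscosity solutions are exactly the strong solutions for a relaxed boundary condition. We give a short, self-contained proof. It uses one explicit perturbation of the test function, whose slope at the boundary is the point where the boundary function crosses Godunov's flux. Critical slopes, characteristic points and the reduction of the set of test functions are not needed. The two lemmas of the proof also yield Guerand's formula and the relaxed Neumann and Dirichlet conditions.
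\end{abstract}

\section{Introduction}

At a boundary point, a \emph{weak} viscosity solution of a Hamilton-Jacobi (HJ) equation is allowed to satisfy the equation instead of the boundary condition. A \emph{strong} solution has no such choice. The relaxation theorem says that the choice can be removed by modifying the boundary condition. It is due to C.~Imbert and R.~Monneau \cite{IM1,IM2} for quasi-convex Hamiltonians, to J.~Guerand \cite{G1} for non-convex ones in dimension one, and to N.~Forcadel, C.~Imbert and R.~Monneau \cite{FIM} in general. We show that it follows from the intermediate value theorem and one penalization argument.

\subsection{Weak and strong solutions in domains}

Let $\Omega\subset\R^d$ be a $C^1$ domain with outward unit normal $n$, and let $T\in(0,+\infty]$. We write $P=(t,x)$ and set $Q=(0,T)\times\overline\Omega$ and $\Sigma=(0,T)\times\partial\Omega$. The problem under study is
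\begin{equation}\label{eq:HJ}
\begin{cases}
u_t+H(P,Du)=0 & \text{in } Q\setminus\Sigma,\\
u_t+F_0(P,Du)=0 & \text{on } \Sigma,
\end{cases}
\end{equation}
under the assumption
\begin{equation}\label{eq:A}
\begin{cases}
H\colon Q\times\R^d\to\R \text{ and } F_0\colon\Sigma\times\R^d\to\R \text{ are continuous},\\
s\mapsto F_0(P,p+sn(x)) \text{ is non-decreasing for all } (P,p),\\
H(P,p)\to+\infty \text{ as } |p|\to+\infty, \text{ for each } P.
\end{cases}
\end{equation}
We call $H$ \emph{locally uniformly coercive} if the last limit is locally uniform in $P$. This is automatic when $H$ depends only on $p$. We call $F_0$ \emph{semi-coercive} if $F_0(P,p)\to+\infty$ as $p\cdot n(x)\to+\infty$. A function $u\colon Q\to\R$, with upper semi-continuous envelope $u^*$, is \emph{weakly continuous} if
\begin{equation}\label{eq:wc}
u^*(P_0)=\limsup_{P\to P_0,\ P\in Q\setminus\Sigma}u(P)\qquad\text{for all } P_0\in\Sigma.
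\end{equation}

Relaxation acts on the normal slope only. Given $(P,p)\in\Sigma\times\R^d$, we always write
\begin{equation}\label{eq:freeze}
p=p'-rn \ \text{ with } p'\perp n=n(x),\qquad \bar H(q)=H(P,p'-qn),\qquad \bar F_0(q)=F_0(P,p'-qn).
\end{equation}
Thus $r$ is the inward slope, and $\bar F_0$ is non-increasing on $\R$. The relaxed boundary function of \cite{FIM} is
\begin{equation}\label{eq:R}
\RF(P,p)=
\begin{cases}
\sup_{q\ge r}\,(\bar F_0\wedge\bar H)(q) & \text{if } \bar F_0(r)\ge\bar H(r),\\
\inf_{q\le r}\,(\bar F_0\vee\bar H)(q) & \text{if } \bar F_0(r)\le\bar H(r).
\end{cases}
\end{equation}
Both lines equal $\bar H(r)$ when $\bar F_0(r)=\bar H(r)$. Weak and strong solutions are defined in Subsection~\ref{ss:def}.

\begin{theo}[Relaxation theorem -- {\cite[Theorems 1.1 and 3.14]{FIM}}]\label{t:main}
Assume \eqref{eq:A}.
\begin{enumerate}[label=(\roman*)]
\item Let $F_0$ be semi-coercive. Then $\RF$ is continuous, semi-coercive and non-decreasing in $p\cdot n$. A locally bounded function $u\colon Q\to\R$ is a weak $F_0$-solution if and only if it is a strong $\RF$-solution.
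\item Without semi-coercivity of $F_0$, the same conclusions hold provided $H$ is locally uniformly coercive and $u$ is weakly continuous.
\end{enumerate}
In both cases the equivalence holds for subsolutions and supersolutions separately, and supersolutions need not be weakly continuous.
\end{theo}

Local uniformity of the coercivity is not spelled out in \cite{FIM}. It has to be understood in (ii), which is false otherwise; see Counter-example~\ref{cex}.

\subsection{The formulas of Godunov and Guerand}

With the notation \eqref{eq:freeze}, Godunov's flux is
\begin{equation}\label{eq:G}
G(q,r)=
\begin{cases}
\max_{[r,q]}\bar H & \text{if } q\ge r,\\
\min_{[q,r]}\bar H & \text{if } q\le r.
\end{cases}
\end{equation}
It is non-decreasing in $q$ and non-increasing in $r$. It is continuous in $(q,P,p)$, since both lines are continuous and they agree when $q=r$. Its limit as $q\to-\infty$ is
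\[
G(-\infty,r)=H_-(P,p):=\inf_{s\ge0}H(P,p+sn),
\]
which is finite by coercivity. We say that $q\in\R$ is a \emph{crossing slope} at $(P,p)$ if
\[
\bar F_0(q)=G(q,r).
\]
For semi-coercive $F_0$, crossing slopes exist and this common value is $\RF(P,p)$. This is \cite[Theorem~1.7]{FIM}; we check it directly in Lemma~\ref{l:cross} and take it as our starting point. It also gives a quick identification of Guerand's operator $\mathfrak J$, whose definition is recalled in Section~\ref{s:guerand}.

\begin{theo}[Guerand's formula -- {\cite[Theorem 1.3]{FIM}}]\label{t:guerand}
Let $H\in C(\R)$ be coercive and let $F_0\in C(\R)$ be non-increasing, with $F_0(p)\to+\infty$ as $p\to-\infty$. Then $\mathfrak JF_0=\RF$.
\end{theo}

\subsection{Neumann and Dirichlet conditions}

The same test function applies to the two classical boundary conditions.

\begin{theo}[Relaxed Neumann and Dirichlet conditions -- {\cite[Theorems 1.5 and 1.6]{FIM}}]\label{t:ND}
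Let $H$ be as in \eqref{eq:A}, let $g,h\in C(\Sigma)$ and let $u\colon Q\to\R$ be locally bounded.
\begin{enumerate}[label=(\roman*)]
\item Set $N(P,p)=G(h(P),r)$. Then $u$ is a weak solution for the condition $\frac{\partial u}{\partial n}+h=0$ if and only if it is a strong solution for the condition $u_t+N(P,Du)=0$.
\item Let $H$ be locally uniformly coercive and $u$ weakly continuous. Then $u$ is a weak solution for the condition $u-g=0$ if and only if it is a strong solution for the condition $\max\{u-g,\ u_t+H_-(P,Du)\}=0$.
\end{enumerate}
\end{theo}

\subsection{Comments}

\paragraph{The idea of the proof.}
Take $\Omega=(0,+\infty)$. Let $\varphi$ touch a weak subsolution from above at the boundary, with slope $r$, and let $q$ be a crossing slope. The delicate case is $q<r$, because lowering the slope of $\varphi$ may destroy the contact. We therefore lower it only in a thin layer, by using
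\[
\varphi+\frac{\eps^2}{x+\kappa\eps},\qquad \kappa=(r-q)^{-1/2}.
\]
The added term is uniformly small. Its slope lies in $[q-r,0]$ and equals $q-r$ at $x=0$. At the new contact point, either the equation or the boundary condition holds. As $\eps\to0$, the first gives $\varphi_t+\min_{[q,r]}\bar H\le0$ and the second gives $\varphi_t+\bar F_0(q)\le0$. By the choice of $q$, \emph{these are the same inequality}, namely $\varphi_t+\RF\le0$.

\paragraph{What is no longer needed.}
The proof in \cite{FIM} starts with the composition rules and the local structure of two semi-relaxation operators, and with a study of characteristic points. It then uses two critical slope lemmas taken from \cite{G2}, and the weak continuity of subsolutions, obtained from \cite{IN} by flattening the boundary. These tools reduce the set of test functions, and the theorem is checked on the reduced set. None of these steps occurs below. In particular, weak continuity plays no part in the proof of Theorem~\ref{t:main}(i).

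\subsection{Earlier work}

\paragraph{Relaxed boundary conditions.}
The reduction of the set of test functions originates in \cite{IM1} and is developed in \cite{IM2,IN,G1,G2,FIM}. More recently, N.~Forcadel and R.~Monneau \cite{FM} extended the relaxation theorem to one-dimensional junctions with several branches; their treatment also involves semi-relaxations, characteristic points and weak continuity. For comparison principles, which we do not discuss, see \cite{G1,LS} and the book \cite{BC}.

\paragraph{Godunov's flux at the boundary.}
For scalar conservation laws, effective boundary conditions go back to C.~Bardos, A.-Y.~Le~Roux and J.-C.~N\'ed\'elec \cite{BLN}, and general monotone conditions are treated with Godunov's flux by B.~Andreianov and K.~Sbihi \cite{AS}. For HJ equations, P.-L.~Lions \cite{L} reformulated the Neumann condition through extrema of $H$ over a segment of slopes, and P.~Morfe \cite[Appendix~A]{M} did so for Kirchhoff conditions. Lemma~\ref{l:key} is a statement of this kind for a general boundary condition.

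\paragraph{Borrowed ingredients.}
Formula \eqref{eq:R} and its link with Godunov's flux were found in \cite{FIM}. The computation in Lemma~\ref{l:cross}(i) is close to \cite[Proposition~5.8]{FIM}, and Step~1 of Lemma~\ref{l:key} is the argument of \cite[Lemma~3.11]{FIM}. Carrying viscosity inequalities from the interior to the boundary goes back to \cite{CN,S}, and penalizing by a function of the distance to the boundary, such as its inverse, is a standard device; see \cite{B,BC}. Our contribution is to tune such a penalization to the crossing slope, and to observe that nothing else is then required.

\subsection{Organisation of the article}

Section~\ref{s:relax} contains the elementary facts about $\RF$, and Section~\ref{s:visc} completes the proof of Theorem~\ref{t:main}. Theorems~\ref{t:guerand} and~\ref{t:ND} are derived in Sections~\ref{s:guerand} and~\ref{s:ND}. No result from the references is used in the proofs.

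\paragraph{Notation.}
The symbols $\wedge$ and $\vee$ stand for minimum and maximum, and $u_*$ is the lower semi-continuous envelope of $u$.

\section{The relaxation operator and crossing slopes}\label{s:relax}

We assume \eqref{eq:A} in this section.

\begin{lem}[Crossing slopes]\label{l:cross}
Let $(P,p)\in\Sigma\times\R^d$ and $\lambda=\RF(P,p)$.
\begin{enumerate}[label=(\roman*)]
\item If $q$ is a crossing slope, then $\bar F_0(q)=\lambda=G(q,r)$.
\item If there is no crossing slope, then $\sup\bar F_0\le\lambda=G(-\infty,r)$. In particular, $F_0$ is not semi-coercive.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $c=\bar F_0(q)=G(q,r)$. If $q\ge r$, then $\bar H\le c\le\bar F_0$ on $[r,q]$, so the first line of \eqref{eq:R} applies. The function $\bar F_0\wedge\bar H$ equals $\bar H$ on $[r,q]$, where its maximum is $c$, and it is at most $\bar F_0(q)=c$ to the right of $q$. Hence $\lambda=c$. If $q\le r$, then $\bar F_0\le c\le\bar H$ on $[q,r]$ and $\bar F_0\ge c$ to the left of $q$, so the second line gives $\lambda=c$ in the same way.

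(ii) By coercivity, $\bar F_0(q)<G(q,r)$ for large $q$, hence for all $q$ by the intermediate value theorem. Letting $q\to-\infty$ gives $\sup\bar F_0\le G(-\infty,r)$. Thus $\bar F_0\le\bar H$ on $(-\infty,r]$, and the second line of \eqref{eq:R} reads $\lambda=G(-\infty,r)$.
\end{proof}

Since $\bar F_0$ is non-increasing and $G(\cdot,r)$ is non-decreasing, both cases of the lemma give
\begin{equation}\label{eq:minmax}
\sup_{q\in\R}\,\big(\bar F_0(q)\wedge G(q,r)\big)\ \le\ \RF(P,p)\ =\ \inf_{q\in\R}\,\big(\bar F_0(q)\vee G(q,r)\big).
\end{equation}
They also give $\RF\ge H_-$. The choice $q=r$ in \eqref{eq:minmax} yields
\begin{equation}\label{eq:between}
F_0\wedge H\le\RF\le F_0\vee H.
\end{equation}

\begin{cor}[Properties of $\RF$]\label{c:prop}
The function $\RF$ is semi-coercive and non-decreasing in $p\cdot n$. It is continuous if $F_0$ is semi-coercive or if $H$ is locally uniformly coercive.
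\end{cor}

\begin{proof}
Semi-coercivity follows from $\RF\ge H_-$, because $|p+sn|\ge p\cdot n$ for $s\ge0$. By \eqref{eq:minmax}, $\RF$ is an infimum of continuous functions of $(P,p)$ that are non-increasing in $r=-p\cdot n$. This gives monotonicity and upper semi-continuity.

For lower semi-continuity at a given point, it suffices to find a continuous minorant of $\RF$ that is exact there. If there is a crossing slope $q$ at that point, take $(P,p)\mapsto\bar F_0(q)\wedge G(q,r)$. Otherwise take $H_-$. In this case $F_0$ is not semi-coercive, so $H$ is locally uniformly coercive. The infimum defining $H_-$ can then be restricted, locally in $(P,p)$, to a fixed compact interval, and $H_-$ is continuous.
\end{proof}

\section{Viscosity solutions: from weak to strong}\label{s:visc}

\subsection{Definitions}\label{ss:def}

To cover Section~\ref{s:ND} as well, we consider a boundary condition $L(P,u,u_t,Du)=0$, where $L(P,v,\tau,p)$ is continuous on $\Sigma\times\R\times\R\times\R^d$ and non-decreasing in $p\cdot n$.

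A function $\varphi$, of class $C^1$ near $P_0\in Q$, \emph{touches $u$ from above} (resp.\ \emph{below}) at $P_0$ if $u-\varphi$ vanishes at $P_0$ and has there a local maximum (resp.\ minimum) relative to $Q$. Requiring global contact would not change the next definition, since $\varphi$ can be glued by a cut-off to a smooth majorant (resp.\ minorant) of $u$.

\begin{defi}[Weak and strong solutions]
Let $u\colon Q\to\R$ be upper semi-continuous. For $\varphi$ touching $u$ from above at $P_0$, consider the following inequalities at $P_0$:
\[
\mathrm{(E)}\quad \varphi_t+H(P_0,D\varphi)\le0,
\qquad\qquad
\mathrm{(B)}\quad L(P_0,u,\varphi_t,D\varphi)\le0.
\]
\begin{enumerate}[label=(\roman*)]
\item $u$ is a \emph{weak $L$-subsolution} if, for all such $\varphi$ and $P_0$, $\mathrm{(E)}$ holds when $P_0\notin\Sigma$, and $\mathrm{(E)}$ or $\mathrm{(B)}$ holds when $P_0\in\Sigma$.
\item $u$ is a \emph{strong $L$-subsolution} if, for all such $\varphi$ and $P_0$, $\mathrm{(E)}$ holds when $P_0\notin\Sigma$, and $\mathrm{(B)}$ holds when $P_0\in\Sigma$.
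\end{enumerate}
\emph{Supersolutions} are defined with lower semi-continuity, contact from below and reversed inequalities. A locally bounded $u$ is a weak (resp.\ strong) \emph{solution} if $u^*$ is a weak (resp.\ strong) subsolution and $u_*$ is a weak (resp.\ strong) supersolution. When $L=\tau+F(P,p)$, we write $F$ in place of $L$.
\end{defi}

\subsection{Changing the normal slope of a test function}

Given a test function $\varphi$ at $P_0=(t_0,x_0)\in\Sigma$, we use \eqref{eq:freeze} and \eqref{eq:G} at the point $(P_0,D\varphi(P_0))$, and we set
\[
\tau=\varphi_t(P_0),\qquad \bar L(q)=L(P_0,\varphi(P_0),\tau,p'-qn).
\]
The function $\bar L$ is non-increasing.

\begin{lem}[Testing with an arbitrary slope]\label{l:key}
Let $H$ be continuous.
\begin{enumerate}[label=(\roman*)]
\item If $\varphi$ touches a weak $L$-subsolution $u$ from above at $P_0\in\Sigma$, then
\[
\bar L(q)\wedge\big(\tau+G(q,r)\big)\le0\qquad\text{for all } q\in\R.
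\]
\item If, in addition, $H$ is locally uniformly coercive and $u$ is weakly continuous, then $\tau+G(-\infty,r)\le0$.
\item If $\varphi$ touches a weak $L$-supersolution $u$ from below at $P_0\in\Sigma$, then
\[
\bar L(q)\vee\big(\tau+G(q,r)\big)\ge0\qquad\text{for all } q\in\R.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Near $x_0$, in suitable orthonormal coordinates, $\Omega=\{x_d>\gamma(x')\}$ with $\gamma\in C^1$ and $D\gamma(x_0')=0$. The $C^1$ function $\delta(x)=x_d-\gamma(x')$ is positive in $\Omega$, vanishes on $\partial\Omega$, and satisfies $D\delta(x_0)=-n$.
\medskip

\noindent\textsc{Step 1: raising the slope.}
Let $q\ge r$ and pick $m\in[r,q]$ with $\bar H(m)=G(q,r)$. The function $\varphi+(m-r)\delta$ touches $u$ from above at $P_0$, with gradient $p'-mn$. Hence $\tau+G(q,r)\le0$ or $\bar L(q)\le\bar L(m)\le0$.
\medskip

\noindent\textsc{Step 2: lowering the slope.}
Let $-\infty\le q<r$, where the value $q=-\infty$ is allowed under the assumptions of (ii). After adding $|P-P_0|^2$ to $\varphi$, we have $u-\varphi\le-|P-P_0|^2$ on a compact neighbourhood $K$ of $P_0$ in $Q$. For $\eps>0$, set
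\[
\varphi_\eps=\varphi+\frac{\eps^2}{\delta+\kappa\eps},\qquad \kappa=(r-q)^{-1/2}.
\]
If $q=-\infty$, this means that $\kappa=0$ and that $\varphi_\eps=+\infty$ on $\Sigma$. The upper semi-continuous function $u-\varphi_\eps$ attains a finite maximum $M_\eps$ over $K$ at some $P_\eps=(t_\eps,x_\eps)$.

We have $\liminf_{\eps\to0}M_\eps\ge0$. Indeed, if $\kappa>0$, evaluation at $P_0$ gives $M_\eps\ge-\eps/\kappa$. If $\kappa=0$, then $\liminf M_\eps\ge(u-\varphi)(P)$ for each $P\in K\setminus\Sigma$, and we let $P\to P_0$ using \eqref{eq:wc}. On the other hand,
\[
M_\eps\le(u-\varphi)(P_\eps)\le-|P_\eps-P_0|^2 .
\]
Therefore $P_\eps\to P_0$ and $u(P_\eps)\to\varphi(P_0)$. For small $\eps$, the function $\varphi_\eps+M_\eps$ touches $u$ from above at $P_\eps$. Its time derivative there tends to $\tau$, and its gradient is
\[
D\varphi(P_\eps)-s_\eps D\delta(x_\eps),\qquad\text{where}\quad 0<s_\eps:=\frac{\eps^2}{(\delta(x_\eps)+\kappa\eps)^2}\le r-q .
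\]
Along some sequence $\eps\to0$, one of the following cases occurs.
\begin{itemize}
\item \emph{$P_\eps\in\Sigma$ and $\mathrm{(B)}$ holds at $P_\eps$.} Then $q$ is finite and $s_\eps=r-q$. The gradients tend to $p'-qn$, and we obtain $\bar L(q)\le0$.
\item \emph{$\mathrm{(E)}$ holds at $P_\eps$.} Then $s_\eps$ is bounded. This is clear if $q$ is finite; otherwise $\mathrm{(E)}$ and locally uniform coercivity bound the gradients, while $|D\delta(x_\eps)|\to1$. Along a subsequence, $r-s_\eps$ tends to a real number $m\in[q,r]$, and the gradients tend to $p'-mn$. We obtain $\tau+G(q,r)\le\tau+\bar H(m)\le0$.
\end{itemize}
This proves (i) and (ii).
\medskip

\noindent\textsc{Step 3: supersolutions.}
In the setting of (iii), $-u$ is a weak subsolution for the Hamiltonian $-H(P,-p)$ and the boundary function $-L(P,-v,-\tau,-p)$, which is again non-decreasing in $p\cdot n$. Since (i) requires no coercivity, we may apply it to $-\varphi$ with the slope $-q$. The numbers $\tau$, $\bar L(q)$ and $G(q,r)$ are then replaced by their opposites, which gives (iii).
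\end{proof}

\subsection{Proof of the relaxation theorem}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The properties of $\RF$ are in Corollary~\ref{c:prop}. If $u$ is weakly continuous then so is $u^*$, so it is enough to consider sub- and supersolutions, and only at boundary points.
\medskip

\noindent\textsc{From strong to weak.}
This is immediate from \eqref{eq:between}.
\medskip

\noindent\textsc{From weak to strong.}
We use Lemma~\ref{l:key} with $\bar L(q)=\tau+\bar F_0(q)$. For a supersolution, take the infimum over $q$ in Lemma~\ref{l:key}(iii); by \eqref{eq:minmax}, the result is $\tau+\RF\ge0$. For a subsolution, apply Lemma~\ref{l:key}(i) to a crossing slope; by Lemma~\ref{l:cross}(i), the result is $\tau+\RF\le0$. If there is no crossing slope, Lemma~\ref{l:cross}(ii) shows that we are in case (ii) of the theorem and that $\RF=G(-\infty,r)$, so Lemma~\ref{l:key}(ii) gives the same inequality.
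\end{proof}

\begin{counterexample}\label{cex}
Pointwise coercivity does not suffice in Theorem~\ref{t:main}(ii). Take $\Omega=(0,+\infty)$, $F_0\equiv0$ and
\[
H(0,p)=1+|p|,\qquad H(x,p)=(1+|p|)\wedge\Big|p+\frac1{2\sqrt x}\Big|\quad\text{for } x>0 .
\]
Then \eqref{eq:A} holds. The continuous function $u=-\sqrt x$ solves the equation classically for $x>0$, and every test function has $\varphi_t=0$ at the contact point. So $u$ is a weak $F_0$-solution. But $\varphi=0$ touches $u$ from above at $x=0$, where $\RF\ge H_-\ge1$. So $u$ is not a strong $\RF$-subsolution.
\end{counterexample}

\section{Guerand's operator}\label{s:guerand}

We work under the assumptions of Theorem~\ref{t:guerand}, with $\Omega=(0,+\infty)$, so that $r=p$. For $a\in\R$, let
\[
a^+=\sup\{q\ge a: H>H(a)\text{ in }(a,q)\},\qquad
a^-=\inf\{q\le a: H<H(a)\text{ in }(q,a)\}.
\]
When $a^+=+\infty$, intervals are understood to be intersected with $\R$.

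\begin{defi}[Limiter points and Guerand's operator -- \cite{G1,FIM}]
Let $a\in\R$.
\begin{enumerate}[label=(\roman*)]
\item $a$ is a \emph{positive limiter point} if $a<a^+$, $F_0(a)\le H(a)$, and $(a,a^+)$ meets no interval $(b^-,b^+)$ with $F_0(b)\le H(b)<H(a)$.
\item $a$ is a \emph{negative limiter point} if $a^-<a$, $F_0(a)\ge H(a)$, and $(a^-,a)$ meets no interval $(b^-,b^+)$ with $F_0(b)\ge H(b)>H(a)$.
\end{enumerate}
The function $\mathfrak JF_0$ equals $H(a)$ on $[a^-,a^+]$ for each limiter point $a$, and equals $H$ outside these intervals.
\end{defi}

The proof below also shows that this definition is consistent.

\begin{proof}[Proof of Theorem~\ref{t:guerand}]
Let $F=\RF$. For every $b$, we have $G(b,\cdot)=H(b)$ on $[b^-,b^+]$. Hence, by \eqref{eq:minmax},
\begin{equation}\label{eq:plateau}
F_0(b)\wedge H(b)\le F\le F_0(b)\vee H(b)\qquad\text{on } [b^-,b^+].
\end{equation}

\noindent\textsc{Step 1: points where $F\ne H$.}
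Suppose that $F(p)<H(p)$. We claim that there is a positive limiter point $c$ with $p\in(c,c^+)$ and $F(p)=H(c)$.

Let $q$ be a crossing slope at $p$. Since $G(q,p)=F(p)<H(p)$, we have $q<p$. Let $c$ be the largest minimizer of $H$ on $[q,p]$. Then $c<p<c^+$ and $F_0(c)\le F_0(q)=H(c)$. For $y\in(c,c^+)$ we have $G(q,y)=H(c)=F_0(q)$, so $q$ is also a crossing slope at $y$. Thus $F=H(c)$ on $(c,c^+)$. If $F_0(b)\le H(b)<H(c)$, then \eqref{eq:plateau} gives $F<H(c)$ on $(b^-,b^+)$, so this interval does not meet $(c,c^+)$. The claim follows.

If $F(p)>H(p)$, then $q>p$ and we take for $c$ the smallest maximizer of $H$ on $[p,q]$. The same argument with reversed inequalities shows that $c$ is a negative limiter point, with $p\in(c^-,c)$ and $F(p)=H(c)$. In particular, $F=H$ outside the intervals attached to limiter points.
\medskip

\noindent\textsc{Step 2: intervals attached to limiter points.}
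Let $a$ be a positive limiter point and $p\in(a,a^+)$. By \eqref{eq:plateau}, $F(p)\le H(a)<H(p)$. Let $c$ be given by Step~1. Then $F_0(c)\le H(c)=F(p)$, and $(c^-,c^+)$ meets $(a,a^+)$ at $p$. As $a$ is a limiter point, $H(c)<H(a)$ is excluded, so $F(p)=H(a)$. By continuity, $F=H(a)$ on $[a,a^+]$. On $[a^-,a]$, monotonicity and \eqref{eq:plateau} give $H(a)=F(a)\le F\le H(a)$. Hence $F=H(a)$ on $[a^-,a^+]$. For a negative limiter point, exchange the two sides of $a$ and reverse the inequalities.
\end{proof}

\section{Neumann and Dirichlet conditions}\label{s:ND}

\begin{proof}[Proof of Theorem~\ref{t:ND}]
We keep the notation of Lemma~\ref{l:key}, which we apply to $u^*$ and $u_*$.
\medskip

\noindent\textsc{The Neumann condition.}
Here $\bar L(q)=h-q$, with $h=h(P_0)$. For a weak subsolution, Lemma~\ref{l:key}(i) gives $\tau+G(q,r)\le0$ for all $q<h$, hence for $q=h$. For a weak supersolution, Lemma~\ref{l:key}(iii) gives $\tau+G(q,r)\ge0$ for all $q>h$, hence for $q=h$.

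Conversely, $\bar L(r)>0$ implies $\bar H(r)\le G(h,r)$, and $\bar L(r)<0$ implies $\bar H(r)\ge G(h,r)$. So a strong sub- or supersolution satisfies the inequality for the equation whenever the Neumann inequality fails.
\medskip

\noindent\textsc{The Dirichlet condition.}
Here $\bar L$ is the constant $\ell=\varphi(P_0)-g(P_0)$. For a weak subsolution, Lemma~\ref{l:key}(i) with $q$ large gives $\ell\le0$, and Lemma~\ref{l:key}(ii) gives $\tau+H_-\le0$. For a weak supersolution with $\ell<0$, Lemma~\ref{l:key}(iii) with $q\to-\infty$ gives $\tau+H_-\ge0$.

Conversely, a strong subsolution satisfies $\ell\le0$, and a strong supersolution satisfies $\ell\ge0$ or $\tau+H\ge\tau+H_-\ge0$.
\end{proof}

\small

\begin{thebibliography}{99}

\bibitem{AS}
{\sc B.~Andreianov and K.~Sbihi}, {\em Well-posedness of general boundary-value problems for scalar conservation laws}, Trans. Amer. Math. Soc., 367 (2015), pp.~3763--3806.

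\bibitem{BLN}
{\sc C.~Bardos, A.-Y.~Le~Roux and J.-C.~N\'ed\'elec}, {\em First order quasilinear equations with boundary conditions}, Comm. Partial Differential Equations, 4 (1979), pp.~1017--1034.

\bibitem{B}
{\sc G.~Barles}, {\em Solutions de viscosit\'e des \'equations de Hamilton-Jacobi}, Math. Appl. 17, Springer, 1994.

\bibitem{BC}
{\sc G.~Barles and E.~Chasseigne}, {\em An illustrated guide of the modern approaches of Hamilton-Jacobi equations and control problems with discontinuities}, arXiv:1812.09197.

\bibitem{CN}
{\sc M.~G.~Crandall and R.~Newcomb}, {\em Viscosity solutions of Hamilton-Jacobi equations at the boundary}, Proc. Amer. Math. Soc., 94 (1985), pp.~283--290.

\bibitem{FIM}
{\sc N.~Forcadel, C.~Imbert and R.~Monneau}, {\em Non-convex coercive Hamilton-Jacobi equations: Guerand's relaxation revisited}, arXiv:2309.08224 (2023).

\bibitem{FM}
{\sc N.~Forcadel and R.~Monneau}, {\em Beyond uniqueness: Relaxation calculus of junction conditions for coercive Hamilton-Jacobi equations}, arXiv:2502.03840 (2025).

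\bibitem{G1}
{\sc J.~Guerand}, {\em Effective nonlinear Neumann boundary conditions for 1D nonconvex Hamilton-Jacobi equations}, J. Differ. Equations, 263 (2017), pp.~2812--2850.

\bibitem{G2}
{\sc J.~Guerand}, {\em Flux-limited solutions and state constraints for quasi-convex Hamilton-Jacobi equations}, arXiv:1607.03996.

\bibitem{IM1}
{\sc C.~Imbert and R.~Monneau}, {\em Flux-limited solutions for quasi-convex Hamilton-Jacobi equations on networks}, Ann. Sci. \'Ec. Norm. Sup\'er., 50 (2017), pp.~357--448.

\bibitem{IM2}
{\sc C.~Imbert and R.~Monneau}, {\em Quasi-convex Hamilton-Jacobi equations posed on junctions: the multi-dimensional case}, arXiv:1410.3056.

\bibitem{IN}
{\sc C.~Imbert and V.~D.~Nguyen}, {\em Effective junction conditions for degenerate parabolic equations}, arXiv:1601.01862.

\bibitem{L}
{\sc P.-L.~Lions}, {\em Neumann type boundary conditions for Hamilton-Jacobi equations}, Duke Math. J., 52 (1985), pp.~793--820.

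\bibitem{LS}
{\sc P.-L.~Lions and P.~Souganidis}, {\em Well posedness for multi-dimensional junction problems with Kirchoff-type conditions}, arXiv:1704.04001.

\bibitem{M}
{\sc P.~Morfe}, {\em Convergence and rates for Hamilton-Jacobi equations with Kirchoff junction conditions}, arXiv:1807.01286.

\bibitem{S}
{\sc P.~E.~Souganidis}, {\em A remark about viscosity solutions of Hamilton-Jacobi equations at the boundary}, Proc. Amer. Math. Soc., 96 (1986), pp.~323--329.

\end{thebibliography}

\end{document}
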